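\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}
\newcommand\bbz{\mathbb Z}
\newcommand\bbq{\mathbb Q}
\newcommand\bbc{\mathbb C}
\newcommand\calo{\mathcal O}
\newcommand\calp{\mathcal P}
\newcommand\mule{\operatorname{m}_e}
\DeclareMathOperator\ct{ct}
\DeclareMathOperator\lev{lev}
\DeclareMathOperator\dep{dep}
\DeclareMathOperator\col{col}
\DeclareMathOperator\cost{cost}
\DeclareMathOperator\val{val}

\title{Wall-crossing, cheapest packings and the Mullineux map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combinatorial wall-crossing for the rational Cherednik algebra of type $A$ is a composition of extended Mullineux maps, one for each term of a Farey sequence. Bezrukavnikov conjectured that its basic invariants agree with those of a composition of elementary involutions in which the Mullineux map plays no part. We prove this conjecture by constructing an explicit family of bijections on partitions, depending on a real parameter, which transforms one process into the other. These bijections are defined by a minimum-cost assignment problem, and we study them using Puiseux series and the Hilbert scheme of points in the plane.

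As a further application we describe the Mullineux map without recursion: an $e$-regular partition and the conjugate of its Mullineux image are the two extreme solutions of a single assignment problem.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Mullineux map} $\mule$ is the involution on $e$-regular partitions which, when $e$ is prime, records how the sign character permutes the simple modules of a symmetric group in characteristic $e$. It can be computed by several recursive algorithms, beginning with those of Mullineux \cite{mull} and Kleshchev \cite{kles}, which were shown to agree in \cite{fk}. More recently, Fayers \cite{fay} expressed it in terms of the generalised regularisation maps of Millan Berdasco \cite{mb}. Each of these algorithms deals with one value of $e$ at a time.

The representation theory of rational Cherednik algebras brings the different values of $e$ together. In large characteristic the parameter space for the algebra attached to $\mathfrak S_n$ is divided by \emph{walls}, indexed by the fractions with denominator at most $n$. Crossing a wall induces a bijection between simple modules, and by work of Losev \cite{los} this bijection is given by an extension of $\mule$, where $e$ is the denominator of the wall. So crossing several walls means composing Mullineux maps for many different values of $e$. Bezrukavnikov \cite[Appendix A]{dy} made the surprising conjecture that the amount by which the resulting partition fails to be regular at the next wall can be read off from a far simpler process, in which one just conjugates the parts divisible by $e$. The conjecture is motivated by the monodromy of the quantum connection for the Hilbert scheme of points in the plane; the relationship between this monodromy and the Mullineux map at a single wall is studied in \cite{dgs}. Dimakis and Yue \cite{dy} and Dobrovolska \cite{dob1} settled the case of a partition with one row, and Dobrovolska \cite{dob2} proposed an algorithm for a single column of prime length. To our knowledge the conjecture has otherwise remained open, apart from computations for small $n$.

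In this paper we prove Bezrukavnikov's conjecture, by showing that the two processes are the same up to a change of labelling. For each irrational $x\in(0,1)$ we define a bijection $\Psi_x$ on the set of partitions of $n$: each part $k$ of a partition $\mu$ has to buy $k$ nodes, one of each of $k$ colours, and $\Psi_x(\mu)$ is the set of nodes bought when the total cost is least. We show that as $x$ passes a wall, these bijections carry the elementary involution to the wall-crossing bijection. This gives more than the conjecture asks for, since it determines the partitions themselves. It also gives a new solution to the Mullineux problem. Each fraction $s\in(0,1)$ with denominator $e$ provides a labelling of the $e$-regular partitions by the partitions with no part divisible by $e$, and the Mullineux map simply replaces $s$ with $1-s$.

To prove these results we realise $\Psi_x(\mu)$ as the limit in the Hilbert scheme of $n$ points whose coordinates are generic Puiseux series, permuted by monodromy with cycle type $\mu$. This is analogous to the Kazhdan--Lusztig map \cite{kl} from nilpotent orbits to conjugacy classes of a Weyl group. A Jacobian calculation shows that the limit remembers $\mu$, and that at a wall it is a generic point of a Bia\l ynicki-Birula cell. The Mullineux map then appears through Fayers's algorithm, combined with the geometric view of partition crystals due to Sam and Tingley \cite{st}.

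\section{Partitions and wall-crossing}

In this section we fix notation, recall Fayers's algorithm and state the conjecture.

\subsection{Elementary notation}

We write $\calp_n$ for the set of partitions of $n$, and $\lambda'$ for the conjugate of a partition $\lambda$. We identify $\lambda$ with its Young diagram, drawn in the English convention, and we identify the node in row $j+1$ and column $i+1$ with the monomial $X^iY^j$. The \emph{content} and \emph{level} of this node are
\[
\ct(X^iY^j)=i-j,\qquad\lev(X^iY^j)=\min\{i,j\}.
\]
The content or level of a finite set of nodes is the sum over its elements. Given $e\geqslant2$, the \emph{residue} of a node is its content modulo $e$.

A hook $h$ with arm length $a$ and leg length $l$ has length $|h|=a+l+1$. Its rightmost node is its \emph{hand} and its lowest node is its \emph{foot}. The \emph{$e$-weight} of $\lambda$ is the number of hooks of $\lambda$ with length divisible by $e$. It depends only on the multiset of residues of the nodes of $\lambda$; see \cite[Section 2.7]{jk}.

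We write $\lambda\sqcup\mu$ for the partition whose parts are those of $\lambda$ together with those of $\mu$. The partition $e\rho$ is obtained by multiplying each part of $\rho$ by $e$, and $e\star\rho$ by repeating each part $e$ times. A partition is \emph{$e$-regular} if no positive part occurs $e$ or more times, \emph{$e$-restricted} if its conjugate is $e$-regular, and \emph{$e$-class regular} if no positive part is divisible by $e$.

\subsection{Regularisation and the Mullineux map}

Fix $e\geqslant2$. For a real number $y$, define the \emph{depth} of a node by
\[
\dep_y(X^iY^j)=(e-y)i+yj.
\]
Two partitions are \emph{$(e,y)$-equivalent} if, for each residue and each depth, they have the same number of nodes with that residue and depth. Say that a partition is \emph{$y^+$-regular} if for no $t\geqslant1$ does it have a hook of length $et$ and arm length $\lfloor yt\rfloor$. Define \emph{$y^-$-regular} in the same way using $\lceil yt\rceil-1$. In particular, the $(e-1)^+$-regular partitions are the $e$-restricted ones.

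Apart from the fact that $\mule$ is an involution, the next theorem is all we need to know about the Mullineux map. It is proved in \cite[Sections 3.3, 3.4 and 4.2]{fay}, building on the main theorem of \cite{mb}.

\begin{thm}[Fayers, Millan Berdasco]\label{fayers}\leavevmode
\begin{enumerate}
\item If $y\in[1,e-1]\cap\bbq$, then each $y^+$-regular partition is $(e,y)$-equivalent to a unique $y^-$-regular partition, called its \emph{$(e,y)$-regularisation}.
\item Suppose $\kappa$ is $e$-restricted. Starting from $\kappa$, apply $(e,y)$-regularisation for all $y\in[1,e-1]\cap\bbq$ in decreasing order. Then only finitely many steps have any effect, and the result is $\mule(\kappa')$.
\end{enumerate}
\end{thm}

\subsection{Bezrukavnikov's conjecture}

Every partition can be written uniquely as $\alpha\sqcup e\star\rho$ with $\alpha$ being $e$-regular. It can also be written uniquely as $\nu\sqcup e\tau$ with $\nu$ being $e$-class regular. So we can define two permutations of $\calp_n$ by
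\[
W_e(\alpha\sqcup e\star\rho)=\bigl(\mule(\alpha)\sqcup e\star\rho'\bigr)',\qquad V_e(\nu\sqcup e\tau)=\nu\sqcup e\tau'.
\]
Both are the identity if $e>n$.

A \emph{wall} is a rational number in $(0,1)$ whose denominator (in lowest terms) is at most $n$. Given $x\in(0,1]$, let $e_1,\dots,e_d$ be the denominators of the walls less than $x$, taking these walls in increasing order, and set
\[
W_{<x}=W_{e_d}\circ\dots\circ W_{e_1},\qquad V_{<x}=V_{e_d}\circ\dots\circ V_{e_1}.
\]
The map $W_{<x}$ is called \emph{combinatorial wall-crossing}.

\begin{conj}[Bezrukavnikov]\label{bez}
Suppose $\lambda\in\calp_n$ and $s$ is a wall with denominator $e$. Write
\[
W_{<s}(\lambda)=\alpha\sqcup e\star\rho,\qquad V_{<s}(\lambda')=\nu\sqcup e\tau,
\]
where $\alpha$ is $e$-regular and $\nu$ is $e$-class regular. Then $|\rho|=|\tau|$.
\end{conj}

See \cite[Conjecture A.2]{dy} and \cite[Conjecture 1.1]{dob2}. (The latter speaks of boxes in rows divisible by $e$ for both partitions. For $W_{<s}(\lambda)$ this has to be read as the invariant $e|\rho|$, which is called $D_I(\lambda)$ in \cite{dy}.)

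\begin{eg}
Take $\lambda=(1^4)$. The two processes run as follows.
\[
\begin{array}{c|cccccc}
x&1/4&1/3&1/2&2/3&3/4&1\\\hline
W_{<x}(\lambda)&(1^4)&(4)&(2^2)&(4)&(2^2)&(2^2)\\
V_{<x}(\lambda')&(4)&(4)&(4)&(2^2)&(2^2)&(2^2)
\end{array}
\]
At the five walls we find $\rho=\tau=(1),\varnothing,(2),\varnothing,\varnothing$ respectively.
\end{eg}

\section{Packings}

Now we define our bijections and state the main theorems. We then prove the facts about assignment problems that will be needed later.

\subsection{A family of bijections}\label{familysec}

Suppose $x\in(0,1)$, and $k$ is a positive integer with $kx\notin\bbz$. Put $m=\lfloor kx\rfloor$, and define the \emph{$k$-colour} and \emph{$k$-cost} of a node by
\[
\col_k(X^iY^j)=(m+1)j-mi+k\bbz,\qquad
\cost_k(X^iY^j)=\Bigl(x-\frac mk\Bigr)i+\Bigl(\frac{m+1}k-x\Bigr)j.
\]
Both coefficients in the cost are positive. For any node $M$ we have
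\begin{gather}
\cost_k(M)\equiv x\ct(M)+\col_k(M)/k\pmod\bbz,\label{cong}\\
\col_k(XYM)=\col_k(M)+1,\qquad\cost_k(XYM)=\cost_k(M)+1/k.\label{diag}
\end{gather}

Now let $\mu\in\calp_n$ have positive parts $\mu_1,\dots,\mu_\ell$, and suppose no $\mu_rx$ is an integer. A \emph{$\mu$-packing} is a list of disjoint sets of nodes $S_1,\dots,S_\ell$ in which $S_r$ consists of one node of each $\mu_r$-colour. Its \emph{support} is $S_1\cup\dots\cup S_\ell$, and its \emph{cost} is
\[
\sum_{r=1}^\ell\sum_{M\in S_r}\cost_{\mu_r}(M).
\]
Packings exist, and only finitely many have cost below any given bound, so there are \emph{cheapest} packings. Here is our first main result.

\begin{thm}\label{main1}
Suppose $x\in(0,1)$ is irrational. For each $\mu\in\calp_n$, all the cheapest $\mu$-packings have the same support, and this is the Young diagram of a partition $\Psi_x(\mu)$. The map $\Psi_x:\calp_n\to\calp_n$ is a bijection.
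\end{thm}

\begin{eg}
Take $\mu=(2,1)$. If $x<\frac13$ there are two cheapest packings, namely $(\{1,Y\},\{X\})$ and $(\{X,Y\},\{1\})$. Each has cost $\frac12$, and $\Psi_x(\mu)=(2,1)$. If $\frac13<x<\frac12$, the cheapest packing is $(\{Y,Y^2\},\{1\})$, with cost $\frac32-3x$, so $\Psi_x(\mu)=(1^3)$.
\end{eg}

We note two immediate consequences. Replacing $x$ with $1-x$ and interchanging $X$ and $Y$ preserves colours and costs, so
\begin{equation}\label{sym}
\Psi_{1-x}(\mu)=\Psi_x(\mu)'.
\end{equation}
Next, between consecutive walls the set of $\mu$-packings does not depend on $x$, and the least cost of a packing with support $\lambda$ (if there is one) has the form $x\ct(\lambda)+q_\lambda$ with $q_\lambda\in\bbq$. Since $\calp_n$ is finite, the map $\Psi_x$ changes at only finitely many values of $x$, all rational. We write $\Psi_{s-}$ and $\Psi_{s+}$ for its values immediately to the left and right of $s$. Our second main result compares these.

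\begin{thm}\label{main2}
Suppose $s\in(0,1)$ is rational with denominator $e$, and $\nu$ is an $e$-class regular partition.
\begin{enumerate}
\item $\Psi_{s-}(\nu\sqcup e\rho)=\Psi_{s-}(\nu)\sqcup e\star\rho$ for every partition $\rho$.
\item $\Psi_{s-}(\nu)$ is $e$-regular, and $\Psi_{s+}(\nu)=\mule(\Psi_{s-}(\nu))'$.
\end{enumerate}
Consequently $\Psi_{s+}\circ V_e=W_e\circ\Psi_{s-}$.
\end{thm}

Both theorems are proved in Section \ref{limitsec}.

\subsection{Prices}\label{pricesec}

For the rest of this section we fix a non-empty partition $\mu\in\calp_n$ and an irrational $x\in(0,1)$. A \emph{slot} is a pair $\sigma=(r,\theta)$ with $1\leqslant r\leqslant\ell$ and $\theta\in\bbz/\mu_r\bbz$, and a node \emph{fits} $\sigma$ if its $\mu_r$-colour is $\theta$. We regard a packing as an injective function $f$ which sends each of the $n$ slots to a node that fits it.

We will need to perturb the costs. For $0\leqslant\epsilon<1/\mu_1$ and a node $M$ fitting $\sigma=(r,\theta)$, let
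\[
\cost^\epsilon(\sigma,M)=\cost_{\mu_r}(M)-\epsilon\lev(M).
\]
By \eqref{diag} this is non-negative, and lies below any given bound for only finitely many $M$. So we can speak of \emph{$\epsilon$-cheapest} packings. For small $\epsilon>0$ these all lie in a fixed finite set, and so they are precisely the cheapest packings whose supports have the greatest level.

An \emph{$\epsilon$-price system} consists of a real function $u$ on slots and a finitely supported function $\pi\geqslant0$ on nodes, such that
\begin{equation}\label{price}
u(\sigma)\leqslant\cost^\epsilon(\sigma,M)+\pi(M)\qquad\text{whenever $M$ fits $\sigma$.}
\end{equation}
Its \emph{value} is $\sum u-\sum\pi$. Summing \eqref{price} shows that the value is at most the $\epsilon$-cost of any packing, and we call the system \emph{optimal} if its value equals the least $\epsilon$-cost. In that case, for every $\epsilon$-cheapest packing $f$,
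\begin{equation}\label{slack}
\text{$\pi$ vanishes outside the support of $f$, and equality holds in \eqref{price} when $M=f(\sigma)$.}
\end{equation}
The next proof adapts the familiar device of taking maxima and minima of prices, as in \cite{ss}.

\begin{lemma}\label{monotone}
There is an optimal $\epsilon$-price system in which
\[
u(r,\theta+1)\leqslant u(r,\theta)+1/\mu_r-\epsilon
\]
for every slot $(r,\theta)$.
\end{lemma}

\begin{proof}
Take an $\epsilon$-cheapest packing $f$, and a finite set $F$ of nodes containing the support of $f$ and, for each slot, the $n+1$ nodes of least $\epsilon$-cost which fit it. The duality theorem for finite assignment problems gives an optimal price system for the problem restricted to $F$. By \eqref{slack}, $\pi$ vanishes on one of the $n+1$ nodes chosen for each slot, so \eqref{price} continues to hold when we extend $\pi$ by zero. Hence optimal systems exist. They form a compact set: $\pi$ is supported on the support of $f$, each $u(\sigma)$ is bounded above by the $\epsilon$-cost of a fitting node outside this support, and $0\leqslant\pi(f(\sigma))=u(\sigma)-\cost^\epsilon(\sigma,f(\sigma))$. So we can choose an optimal system with $\sum u$ minimal.

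Put $d_r=1/\mu_r-\epsilon$, and define
\begin{align*}
u^-(r,\theta)&=\min\{u(r,\theta),\,u(r,\theta-1)+d_r\},&\pi^-(XYM)&=\min\{\pi(XYM),\pi(M)\},\\
u^+(r,\theta)&=\max\{u(r,\theta),\,u(r,\theta+1)-d_r\},&\pi^+(M)&=\max\{\pi(XYM),\pi(M)\},
\end{align*}
with $\pi^-=\pi$ on nodes of level $0$. By \eqref{diag}, multiplying a node by $XY$ adds $1$ to its $\mu_r$-colour and $d_r$ to its $\epsilon$-cost, so $(u^-,\pi^-)$ and $(u^+,\pi^+)$ are both $\epsilon$-price systems. Moreover
\[
u^-(r,\theta+1)+u^+(r,\theta)=u(r,\theta+1)+u(r,\theta),\qquad\pi^-(XYM)+\pi^+(M)=\pi(XYM)+\pi(M),
\]
so their values add up to twice the value of $(u,\pi)$. Hence both are optimal. Since $u^-\leqslant u$, minimality gives $u^-=u$, which is the required inequality.
\end{proof}

\begin{lemma}\label{samecontent}
If $S$ and $S^*$ are supports of cheapest packings, then they have the same number of nodes of each content.
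\end{lemma}

\begin{proof}
Take an optimal $0$-price system. By \eqref{cong} and \eqref{slack}, the multiset of values $x\ct(M)+\pi(M)+\bbz$ for $M\in S$ is the multiset of values $u(r,\theta)-\theta/\mu_r+\bbz$ over all slots. The same holds for $S^*$. Since $\pi$ vanishes outside $S\cap S^*$, the values $x\ct(M)+\bbz$ form the same multiset on $S\setminus S^*$ as on $S^*\setminus S$. The result follows because $x$ is irrational.
\end{proof}

The next result will prevent cancellation in a determinant. Given a packing $f$, let $v(f)\in\bbz^{2\ell}$ list the exponents of $X$ and $Y$ in the $\ell$ monomials $\prod_\theta f(r,\theta)$.

\begin{propn}\label{nocancel}
Among the supports of cheapest packings, let $S$ have the greatest level. Then there is a vector which equals $v(f)$ for exactly one cheapest packing $f$ with support $S$.
\end{propn}

\begin{proof}
Among the cheapest packings with support $S$, choose $f$ with $v(f)$ lexicographically greatest, and suppose $g\neq f$ is another with $v(g)=v(f)$. Let $\Gamma$ be a non-trivial cycle of the permutation $f^{-1}g$ of the slots. Exchanging the values of $f$ and $g$ on $\Gamma$ gives two packings $\tilde f,\tilde g$ with support $S$. Their costs have the same sum as those of $f$ and $g$, so both are cheapest. Also $v(\tilde f)+v(\tilde g)=2v(f)$, so $v(\tilde f)=v(f)$. But $\tilde f$ and $f$ differ at exactly the slots in $\Gamma$, so $\Gamma$ must contain two different slots with the same first component $r$.

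Now take $\epsilon>0$ small enough that $f$ and $g$ are $\epsilon$-cheapest, and take the price system from Lemma \ref{monotone}. For an integer $\theta$ put $\phi(r,\theta)=u(r,\theta)-\theta/\mu_r$; modulo $\bbz$ this depends only on the slot. If $f$ or $g$ sends a slot $\sigma$ to $M$, then \eqref{cong} and \eqref{slack} give
\[
\phi(\sigma)\equiv x\ct(M)-\epsilon\lev(M)+\pi(M)\pmod\bbz.
\]
The right-hand side depends only on $M$, so $\phi$ is constant modulo $\bbz$ on $\Gamma$. On the other hand, $\phi(r,\theta)$ is strictly decreasing in $\theta$ by Lemma \ref{monotone}, and $\phi(r,\theta+\mu_r)=\phi(r,\theta)-1$. So different slots with first component $r$ give different values modulo $\bbz$, a contradiction.
\end{proof}

\section{The Hilbert scheme}

In this section we recall some geometry, and use Theorem \ref{fayers} to locate the Mullineux map in it.

\subsection{Local coordinates}\label{coordsec}

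Let $H$ be the Hilbert scheme of $n$ points in $\bbc^2$. For a field $K\supseteq\bbc$, a $K$-point of $H$ is an ideal $I$ of codimension $n$ in $K[X,Y]$. For $\lambda\in\calp_n$, let $I_\lambda$ be the ideal spanned by the monomials outside $\lambda$, and let $U_\lambda\subseteq H$ be the locus where the nodes of $\lambda$ give a basis of the quotient by $I$. We define functions $c_{M,N}$ on $U_\lambda$, for $M\notin\lambda$ and $N\in\lambda$, by
\[
M\equiv\sum_{N\in\lambda}c_{M,N}(I)N\pmod I.
\]
For a hook $h$ of $\lambda$ with hand $A$ and foot $B$, put
\[
z_h=c_{YB,A},\qquad z_h^*=c_{XA,B}.
\]
We call these $2n$ functions the \emph{parameters} at $\lambda$. If $h$ has arm length $a$ and leg length $l$, then the ratio $N/M$ equals $X^aY^{-l-1}$ for $z_h$, and $X^{-a-1}Y^l$ for $z_h^*$. So $\ct(N)-\ct(M)$ equals $|h|$ and $-|h|$ respectively.

We use the following standard facts. For the first two see \cite{fog} and \cite[Section 2]{hai}, and for the third see \cite{bea} or \cite[Chapter 1]{nak}.
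\begin{itemize}
\item[(H1)] $H$ is smooth and irreducible of dimension $2n$. The sets $U_\lambda$ form an affine open cover, and the coordinate ring of $U_\lambda$ is generated by the functions $c_{M,N}$.
\item[(H2)] The parameters at $\lambda$ generate the maximal ideal of the local ring of $H$ at $I_\lambda$.
\item[(H3)] The form $dX_1\wedge dY_1\wedge\dots\wedge dX_n\wedge dY_n$, defined on the locus of sets of $n$ distinct points $(X_i,Y_i)$, extends to a nowhere vanishing regular form on $H$.
\end{itemize}

A $K$-point of an irreducible complex variety is \emph{generic} if it lies in no proper closed subvariety defined over $\bbc$.

\subsection{Cells}

Fix $e\geqslant2$, and let $H^e\subseteq H$ be the locus of ideals which are homogeneous for the grading by residue. This is the fixed locus of a cyclic subgroup of the torus which rescales $X$ and $Y$, so it is smooth. If $\lambda$ has $e$-weight $w$, then the $2w$ parameters $z_h,z_h^*$ with $e$ dividing $|h|$ are local coordinates on $H^e$ at $I_\lambda$. We call them the \emph{$e$-parameters}.

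Let $\omega$ be a homomorphism from the group of Laurent monomials to $\bbq$, and say that $c_{M,N}$ has \emph{$\omega$-degree} $\omega(N/M)$. Define a closed subvariety of $U_\lambda$ by
\[
C(\lambda,\omega)=\{I\mid c_{M,N}(I)=0\text{ unless $M,N$ have the same residue and }\omega(N)>\omega(M)\}.
\]
A positive multiple of $\omega$ defines a one-parameter subgroup of the torus, and $C(\lambda,\omega)$ is the set of points of $H^e$ which this subgroup attracts to $I_\lambda$. Suppose no $e$-parameter has $\omega$-degree $0$. Then Bia\l ynicki-Birula's theorem \cite{bb} says that $C(\lambda,\omega)$ is an affine space, on which the $e$-parameters of positive $\omega$-degree are local coordinates at $I_\lambda$. (The use of such cells for Hilbert schemes goes back to \cite{es}.) In particular, the varieties
\[
C^-_\lambda=C(\lambda,\ct),\qquad C^+_\lambda=C(\lambda,-\ct)
\]
are irreducible of dimension $w$.

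\begin{lemma}\label{samecell}
Suppose that for each $e$-parameter at $\lambda$, the $\omega$-degree and the $\tilde\omega$-degree are non-zero and have the same sign. Then $C(\lambda,\omega)=C(\lambda,\tilde\omega)$.
\end{lemma}

\begin{proof}
The variety $C=C(\lambda,\omega)$ is smooth and stable under the torus, and its local coordinates at $I_\lambda$ all have positive $\tilde\omega$-degree. Applying Bia\l ynicki-Birula's theorem to $C$, we see that the closed subset $C\cap C(\lambda,\tilde\omega)$ has the same dimension as $C$. So $C\subseteq C(\lambda,\tilde\omega)$, and the result follows by symmetry.
\end{proof}

\begin{lemma}\label{jordan}
If $I$ is a $K$-point of $C^-_\lambda$, then $X$ acts nilpotently on $R=K[X,Y]/I$, with Jordan type $\lambda$.
\end{lemma}

\begin{proof}
The content of $X^n$ exceeds that of every node of $\lambda$, so $X^n\in I$. Let $\kappa$ be the Jordan type of $X$. The space $X^iR/X^{i+1}R$ has dimension $\kappa'_{i+1}$ and is generated by $X^i$ as a $K[Y]$-module, so column $i+1$ of $\kappa$ gives a basis for it. Hence $M_i=X^iY^{\kappa'_{i+1}}$ is congruent modulo $I$ to a combination of nodes of $\kappa$ in columns $i+1,i+2,\dots$. All these nodes have greater content than $M_i$.

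Every element of $I$ is a combination of the elements $M-\sum_Nc_{M,N}(I)N$ with $M\notin\lambda$, so the definition of $C^-_\lambda$ shows that its terms of least content lie outside $\lambda$. So $M_i\notin\lambda$ for every $i$. This gives $\lambda\subseteq\kappa$, and therefore $\lambda=\kappa$.
\end{proof}

\subsection{Cells and the Mullineux map}

Sam and Tingley \cite{st} showed how Fayers's regularity conditions arise from the cells of greatest dimension. The next proof combines their idea with Theorem \ref{fayers}.

\begin{propn}\label{geommull}
Suppose $\lambda$ is $e$-regular and $\kappa$ is $e$-restricted. If a generic $K$-point $I$ of $C^-_\lambda$ lies in $C^+_\kappa$, then $\lambda=\mule(\kappa')$.
\end{propn}

\begin{proof}
If $h$ is a hook of length $et$ and arm length $a$, then $z_h$ and $z_h^*$ have $\dep_y$-degrees
\begin{equation}\label{degrees}
e(a-yt)\qquad\text{and}\qquad e(yt-a-1).
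\end{equation}
Suppose $h$ is a hook of $\lambda$, with leg length $l$. The $l+1$ rows meeting $h$ have at most $a+1$ different lengths, so $l+1\leqslant(e-1)(a+1)$, which gives $t\leqslant a$. So Lemma \ref{samecell} shows that $I\in C(\lambda,\dep_y)$ for rational $y\in(0,1)$. Symmetrically, $I\in C(\kappa,\dep_y)$ for rational $y\in(e-1,e)$.

In particular, $I$ contains all but finitely many monomials. Choose $D\geqslant n$ such that $I$ contains every monomial outside $F=\{X^iY^j\mid i,j\leqslant D\}$. Call a rational number $y\in(0,e)$ \emph{ordinary} if $\dep_y$ is injective on $F$; this excludes finitely many values. For ordinary $y$, let $\lambda(y)$ be the set of monomials which are not congruent modulo $I$ to a combination of monomials of greater depth. This set gives a basis of $K[X,Y]/I$. Its complement is closed under multiplication by $X$ and $Y$, so it is a partition, and because $I$ is homogeneous we have $I\in C(\lambda(y),\dep_y)$. The first paragraph gives $\lambda(y)\subseteq\lambda$, and hence $\lambda(y)=\lambda$, for $y<1$. Similarly $\lambda(y)=\kappa$ for $y>e-1$.

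The partition $\lambda(y)$ is constant between consecutive excluded values, so for every rational $y\in(0,e)$ we have one-sided limits $\lambda(y+)$ and $\lambda(y-)$. The orders on $F$ defining these both refine the order by $\dep_y$. So in either partition, the nodes with a given residue and with $\dep_y\geqslant d$ form a basis for the image in $K[X,Y]/I$ of the span of all such monomials. Hence $\lambda(y+)$ and $\lambda(y-)$ are $(e,y)$-equivalent. In particular, every $\lambda(y)$ has the same $e$-weight $w$ as $\lambda$.

Now suppose $y$ is ordinary. For hooks of $\lambda(y)$ the numbers \eqref{degrees} are non-zero, and exactly one of them is positive unless $a=\lfloor yt\rfloor$, in which case neither is. So the dimension of $C(\lambda(y),\dep_y)$ is $w$ minus the number of hooks with $a=\lfloor yt\rfloor$. But this cell contains a generic point of the $w$-dimensional variety $C^-_\lambda$, so there are no such hooks.

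It follows that for every rational $y\in[1,e-1]$ the partition $\lambda(y+)$ is $y^+$-regular and $\lambda(y-)$ is $y^-$-regular. So $\lambda(y-)$ is the $(e,y)$-regularisation of $\lambda(y+)$, and Theorem \ref{fayers} gives $\lambda=\mule(\kappa')$.
\end{proof}

\section{Limits of Puiseux series}\label{limitsec}

Now we connect packings with the Hilbert scheme, and prove the main theorems. Throughout this section $\mu\in\calp_n$ has positive parts $\mu_1,\dots,\mu_\ell$; all the statements are trivial for the empty partition.

\subsection{The limit of a set of points}

Let $K$ be the field of rational functions over $\bbc$ in $2n$ indeterminates $a_{r,p}$ and $b_{r,p}$, for $1\leqslant r\leqslant\ell$ and $0\leqslant p<\mu_r$. Let $\Omega$ be the field of Hahn series in $T$ with real exponents and coefficients in $K$. We write $\val$ for its valuation, and $\calo$ for its valuation ring, which has residue field $K$.

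Suppose $P\subset\calo^2$ is a set of $n$ points. We regard $P$ as an $\Omega$-point of $H$, and let $\Lambda(P)$ be the image of the evaluation map $\calo[X,Y]\to\calo^P$. The images of $X$ and $Y$ satisfy monic polynomials, so $\Lambda(P)$ is a finitely generated $\calo$-module. It is torsion-free and spans $\Omega^P$, so it is free of rank $n$. Hence
\[
\Lambda(P)\otimes_\calo K=K[X,Y]/I(P)
\]
for a $K$-point $I(P)$ of $H$, which we call the \emph{limit} of $P$.

For a set $S$ of $n$ nodes, let $\Delta_S$ be the determinant of the matrix of values of these monomials on $P$. By Nakayama's lemma, $S$ gives a basis of $K[X,Y]/I(P)$ if and only if it gives a basis of $\Lambda(P)$, and this happens if and only if $\val\Delta_S$ is least among all sets of $n$ nodes. In particular, $I(P)\in U_\lambda$ if and only if $P\in U_\lambda$ and every $c_{M,N}(P)$ lies in $\calo$. In this case $c_{M,N}(I(P))$ is the image of $c_{M,N}(P)$ in $K$.

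Now take an irrational $x\in(0,1)$, and put
\[
m_r=\lfloor\mu_rx\rfloor,\qquad a_r(t)=\sum_{p=0}^{\mu_r-1}a_{r,p}t^p,\qquad b_r(t)=\sum_{p=0}^{\mu_r-1}b_{r,p}t^p.
\]
Let $P=P_x(\mu)$ consist of the points
\begin{equation}\label{points}
\bigl(T^xt^{-m_r}a_r(t),\ T^{-x}t^{m_r+1}b_r(t)\bigr)\qquad\text{for $1\leqslant r\leqslant\ell$ and $t\in\Omega$ with $t^{\mu_r}=T$.}
\end{equation}
All the coordinates have positive valuation. The value of $XY$ at such a point has leading term $a_{r,0}b_{r,0}t$, so we have $n$ distinct points. If we omit the factors $T^{\pm x}$ we obtain a set which is stable under the Galois group of $K((T^{1/n!}))$ over $K((T))$. So whenever $P\in U_\lambda$ we have
\begin{equation}\label{galois}
c_{M,N}(P)=T^{x(\ct(M)-\ct(N))}c^\circ_{M,N},\qquad c^\circ_{M,N}\in K((T)),
\end{equation}
where $c^\circ_{M,N}$ depends on $x$ only through the integers $m_r$.

\begin{lemma}\label{monomial}
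$I(P)=I_\lambda$ for some $\lambda\in\calp_n$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $I(P)\in U_\lambda$. Since $x$ is irrational, \eqref{galois} shows that $c_{M,N}(I(P))=0$ unless $\ct(M)=\ct(N)$. So $I(P)$ is spanned by elements which are homogeneous for the grading by content. Any such element has the form $Mg(XY)$, with $M$ a monomial and $g(0)\neq0$. The coordinates of the points of $P$ have positive valuation, so $XY$ is nilpotent modulo $I(P)$. Hence $g(XY)$ is invertible modulo $I(P)$, and $M\in I(P)$. So $I(P)$ is a monomial ideal in $U_\lambda$, and must be $I_\lambda$.
\end{proof}

We keep this meaning for $P$ and $\lambda$ until the end of Section \ref{jacsec}.

\subsection{Limits and cheapest packings}

\begin{propn}\label{tropical}
Every cheapest $\mu$-packing has support $\lambda$.
\end{propn}

\begin{proof}
For $M=X^iY^j$, let $\gamma_{r,p}(M)$ be the coefficient of $t^p$ in $a_r(t)^ib_r(t)^j$. The value of $M$ at the point \eqref{points} with $t=\zeta T^{1/\mu_r}$ is $\sum_\theta\zeta^\theta E_{(r,\theta),M}$, where
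\[
E_{(r,\theta),M}=\sum_{\substack{p\geqslant0\\\col_{\mu_r}(M)+p=\theta}}\gamma_{r,p}(M)\,T^{\cost_{\mu_r}(M)+p/\mu_r}.
\]
The complex matrices $(\zeta^\theta)$ are invertible, so $\Delta_S$ is a non-zero constant times the determinant of the matrix $E_S=(E_{\sigma,M})$, whose rows are indexed by slots and whose columns are indexed by $S$.

Let $q$ be the least cost of a packing, and take the price system from Lemma \ref{monotone} with $\epsilon=0$. Each exponent in $E_{(r,\theta),M}$ satisfies
\[
\cost_{\mu_r}(M)+p/\mu_r\geqslant u(r,\col_{\mu_r}(M))+p/\mu_r-\pi(M)\geqslant u(r,\theta)-\pi(M).
\]
So $\val\Delta_S\geqslant\sum u-\sum\pi=q$ for every $S$.

Now take $S$ as in Proposition \ref{nocancel}. The coefficient of $T^q$ in $\det E_S$ is a polynomial in the indeterminates. If we set $a_{r,p}=b_{r,p}=0$ for all $p>0$, it becomes a signed sum of monomials in the $a_{r,0}$ and $b_{r,0}$, with one term for each cheapest packing $f$ with support $S$, and the exponent vector of this term is $v(f)$. By Proposition \ref{nocancel} the sum is non-zero. So $\val\Delta_S=q$, which means that $S$ gives a basis of $K[X,Y]/I_\lambda$. Hence $S=\lambda$.

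Finally, let $S^*$ be the support of any cheapest packing. By Lemma \ref{samecontent} it has the same number of nodes as $\lambda$ on each diagonal. A Young diagram contains the nodes of least level on each diagonal, so if $S^*\neq\lambda$ then $\lev(S^*)>\lev(\lambda)$. This contradicts the choice of $S$.
\end{proof}

So $\Psi_x$ is well defined, and $\lambda=\Psi_x(\mu)$.

\subsection{Recovering the cycle type}\label{jacsec}

For a parameter $z=c_{M,N}$ at $\lambda$, let $\delta(z)\in(0,1)$ be the fractional part of $x(\ct(M)-\ct(N))$. Then $\delta(z_h)+\delta(z_h^*)=1$ for each hook $h$, so $\sum_z\delta(z)=n$. Since $z(P)$ has positive valuation, \eqref{galois} shows that
\[
z(P)\in T^{\delta(z)}K[[T]].
\]
We write $\bar z\in K$ for the coefficient of $T^{\delta(z)}$ in $z(P)$.

The next proposition is the key to both main theorems. It is a local form of the change-of-variables argument in the motivic McKay correspondence \cite{dl}, which Wood and Yasuda \cite{wy} used to relate counts of extensions of local fields to the Hilbert scheme.

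\begin{propn}\label{indep}
The $2n$ elements $\bar z$ are algebraically independent over $\bbc$.
\end{propn}

\begin{proof}
The $2n$ derivations $\partial/\partial a_{r,p}$ and $\partial/\partial b_{r,p}$ extend to $\Omega$, acting on coefficients. Let $J$ be the determinant of the matrix obtained by applying them to the $2n$ elements $z(P)$.

The parameters are rational functions of the coordinates of $n$ points, with denominator $\Delta_\lambda$, so the chain rule gives $J=J_1J_2$. Here $J_1$ is the Jacobian of the parameters with respect to these coordinates, evaluated at $P$, and $J_2$ is the Jacobian of the coordinates \eqref{points} with respect to the indeterminates. By (H3), $J_1$ is the value at $P$ of a regular function on $U_\lambda$, and by (H2) this function is non-zero at $I_\lambda$. Since $I(P)=I_\lambda$, we get $\val J_1=0$.

The matrix defining $J_2$ is block diagonal. For each $r$ it has two blocks, namely $(T^xt^{p-m_r})_{t,p}$ and $(T^{-x}t^{p+m_r+1})_{t,p}$. The product of their determinants is
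\[
\Bigl(\prod_tt\Bigr)\det(t^p)_{t,p}^2,
\]
which has valuation $1+(\mu_r-1)=\mu_r$ by the Vandermonde formula. So $\val J=n$.

Since $\sum_z\delta(z)=n$, the coefficient of $T^n$ in $J$ is the Jacobian of the elements $\bar z$. This is therefore non-zero, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
In view of Proposition \ref{tropical}, it remains to show that $\mu$ is determined by $\lambda$ and $x$.

Take a non-zero element $g$ of the local ring of $H$ at $I_\lambda$, and expand it as a power series in the parameters. Give the monomial $\prod z^{k_z}$ the weight $\sum k_z\delta(z)$. We claim that $\val g(P)$ is the least weight of a monomial occurring in this series. If $g$ is a polynomial in the parameters, this follows from Proposition \ref{indep}. In general, $g$ differs from its Taylor polynomial of degree less than $D$ by an element of the $D$th power of the maximal ideal. By (H2) the value of this element at $P$ has valuation at least $D\min_z\delta(z)$, so the claim follows by taking $D$ large.

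So $\val g(P)$ depends only on $g$, $\lambda$ and $x$. We apply this to the coefficients of the characteristic polynomial of multiplication by $XY$ on the quotient ring, which are regular functions on $H$. We find that the Newton polygon of this polynomial at $P$ is determined by $\lambda$ and $x$, and hence so are the valuations of its roots. These roots are the elements $ta_r(t)b_r(t)$, so the number with valuation $1/k$ is $k$ times the multiplicity of $k$ in $\mu$. Hence $\Psi_x$ is injective, and therefore bijective.
\end{proof}

\subsection{Limits at a wall}

Now fix a rational number $s\in(0,1)$ with denominator $e$. Define $Q^-(\mu)$ by the formula \eqref{points}, with $x$ replaced by $s$ and with $m_r=\lceil\mu_rs\rceil-1$. Define $Q^+(\mu)$ in the same way with $m_r=\lfloor\mu_rs\rfloor$. These are the values of $\lfloor\mu_rx\rfloor$ for $x$ just below and just above $s$. Both sets consist of $n$ distinct points of $\calo^2$.

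\begin{propn}\label{generic}
Let $\lambda=\Psi_{s-}(\mu)$ and $\kappa=\Psi_{s+}(\mu)$. Then $I(Q^-(\mu))$ is a generic point of $C^-_\lambda$, and $I(Q^+(\mu))$ is a generic point of $C^+_\kappa$.
\end{propn}

\begin{proof}
Write $Q=Q^-(\mu)$, take a small irrational $\epsilon>0$, and let $P=P_{s-\epsilon}(\mu)$. Then $I(P)=I_\lambda$. The set $Q$ is obtained from $P$ by rescaling the coordinates, so $Q\in U_\lambda$. Given $M\notin\lambda$ and $N\in\lambda$, put $d=\ct(M)-\ct(N)$. Then by \eqref{galois}
\[
c_{M,N}(Q)=T^{\epsilon d}c_{M,N}(P)\in T^{sd}K((T)).
\]
So $\val c_{M,N}(Q)>\epsilon d$ for arbitrarily small $\epsilon$. Hence $c_{M,N}(Q)\in\calo$, and its image in $K$ is zero unless $d<0$ and $sd\in\bbz$. The last condition says that $e$ divides $d$, so $I(Q)\in C^-_\lambda$.

If $h$ is a hook of $\lambda$ with length divisible by $e$, then for $z_h$ we have $d=-|h|$ and $\delta(z_h)=\epsilon|h|$. So $z_h(I(Q))=\bar z_h$. These elements are algebraically independent by Proposition \ref{indep}, and there are $\dim C^-_\lambda$ of them, so $I(Q)$ is generic.

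The second statement is proved in the same way, using $s+\epsilon$ and $z_h^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For (1), let $\mu=\nu\sqcup e\rho$ and $Q=Q^-(\mu)$. By Proposition \ref{generic} and Lemma \ref{jordan}, $\Psi_{s-}(\mu)$ is the Jordan type of $X$ on $\Lambda(Q)\otimes K$. Divide $Q$ into \emph{clusters}, putting two points in the same cluster if they have the same image in $K^2$. Points in different clusters define comaximal ideals of $\calo[X,Y]$, so $\Lambda(Q)$ is the product of the corresponding rings for the clusters.

The points coming from the parts of $\nu$ have image $(0,0)$. They form a copy of $Q^-(\nu)$, for which the Jordan type is $\Psi_{s-}(\nu)$. Now consider a part $\mu_r=eg$. Here $m_r+1=\mu_rs$, so the corresponding points are
\[
\bigl(\zeta^{-1}ta_r(t),\ \zeta b_r(t)\bigr),\qquad\text{where }\zeta=t^{\mu_rs}T^{-s}.
\]
As $t$ varies, $\zeta$ takes each $e$th root of unity exactly $g$ times. So this part gives $e$ clusters of size $g$, with images $(0,\zeta b_{r,0})$, and these contain no other points of $Q$. Take one of these clusters, given by $t=t_1,\dots,t_g$. Its ring is the subalgebra of $\calo[t]/\prod_i(t-t_i)$ generated by $X=\zeta^{-1}ta_r(t)$ and $Y=\zeta b_r(t)$. The reduction of the larger algebra is $K[t]/(t^g)$, in which $X$ is a unit times $t$. So by Nakayama's lemma the two algebras are equal, and $X$ has a single Jordan block of size $g$ on the reduction. Hence $\Psi_{s-}(\mu)=\Psi_{s-}(\nu)\sqcup e\star\rho$.

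For (2), let $\lambda=\Psi_{s-}(\nu)$ and $\kappa=\Psi_{s+}(\nu)$. Suppose $\lambda$ is not $e$-regular, say $\lambda=\alpha\sqcup e\star(g)$ with $g>0$. By Theorem \ref{main1} we can write $\alpha=\Psi_{s-}(\beta)$, and then (1) gives $\Psi_{s-}(\beta\sqcup(eg))=\lambda$. This contradicts the injectivity of $\Psi_{s-}$, so $\lambda$ is $e$-regular. By \eqref{sym} we have $\kappa'=\Psi_{(1-s)-}(\nu)$, so the same argument shows that $\kappa$ is $e$-restricted.

Because $\nu$ is $e$-class regular, none of the numbers $\nu_rs$ with $\nu_r>0$ is an integer, and so $Q^-(\nu)=Q^+(\nu)$. By Proposition \ref{generic} the limit of this set is a generic point of $C^-_\lambda$ which lies in $C^+_\kappa$. Now Proposition \ref{geommull} gives $\lambda=\mule(\kappa')$, that is, $\kappa=\mule(\lambda)'$.

Finally, using \eqref{sym} and applying (1) at both $1-s$ and $s$, we obtain
\[
\Psi_{s+}(\nu\sqcup e\rho')=(\kappa'\sqcup e\star\rho')'=W_e(\lambda\sqcup e\star\rho)=W_e\bigl(\Psi_{s-}(\nu\sqcup e\rho)\bigr).
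\]
So $\Psi_{s+}\circ V_e=W_e\circ\Psi_{s-}$.
\end{proof}

\section{Applications}

\subsection{Proof of Bezrukavnikov's conjecture}

Theorem \ref{main2} says how $\Psi_x$ changes with $x$, so we only need to know where it starts.

\begin{lemma}\label{start}
$\Psi_{0+}(\mu)=\mu'$ and $\Psi_{1-}(\mu)=\mu$ for every partition $\mu$.
\end{lemma}

\begin{proof}
For $x<1/k$, the node $X^iY^j$ has $k$-colour $j+k\bbz$ and $k$-cost $xi+j/k$. So for small $x$, the terms $j/\mu_r$ in the cost of a packing add up to $\sum_r(\mu_r-1)/2$ if each $S_r$ has one node in each of the first $\mu_r$ rows, and exceed this by at least $1$ otherwise. The columns of $\mu'$ form a packing of the first kind, whose cost tends to $\sum_r(\mu_r-1)/2$ as $x\to0$. So for small $x$ every cheapest packing is of the first kind, and its support has $\mu'_j$ nodes in row $j$. This proves the first statement, and the second follows from \eqref{sym}.
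\end{proof}

\begin{thm}\label{bezthm}
Suppose $\lambda\in\calp_n$ and $s\in(0,1]$ is rational. Then
\[
W_{<s}(\lambda)=\Psi_{s-}\bigl(V_{<s}(\lambda')\bigr).
\]
Consequently Conjecture \ref{bez} is true, and in fact $\rho=\tau$. Furthermore, $W_{<1}(\lambda)=V_{<1}(\lambda')$.
\end{thm}

\begin{proof}
By Lemma \ref{start}, $W_{<x}(\lambda)=\Psi_x(V_{<x}(\lambda'))$ for small irrational $x$. The maps involved change only at finitely many rational points, and Theorem \ref{main2} shows that the equality is preserved at each of them. (At a point with denominator $e>n$, recall that $W_e$ and $V_e$ are the identity.) This gives the formula.

With the notation of Conjecture \ref{bez}, Theorem \ref{main2} now gives
\[
\alpha\sqcup e\star\rho=\Psi_{s-}(\nu\sqcup e\tau)=\Psi_{s-}(\nu)\sqcup e\star\tau,
\]
where $\Psi_{s-}(\nu)$ is $e$-regular. So $\rho=\tau$. The last statement follows from Lemma \ref{start}.
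\end{proof}

\subsection{A non-recursive description of the Mullineux map}

Suppose $s\in(0,1)$ has denominator $e$. By Theorems \ref{main1} and \ref{main2}, $\Psi_{s-}$ restricts to a bijection from the $e$-class regular partitions of $n$ to the $e$-regular partitions of $n$. When $e$ is prime, this labels the simple modules for $\mathfrak S_n$ in characteristic $e$ by the $e$-regular conjugacy classes. By \eqref{sym}, the Mullineux map is given on these labels by
\[
\mule\bigl(\Psi_{s-}(\nu)\bigr)=\Psi_{(1-s)-}(\nu).
\]
If $\nu$ is $e$-class regular then $\nu$-packings and their costs are defined at $x=s$ itself, so we can restate this without taking limits.

\begin{cory}\label{mullcory}
Suppose $x\in(0,1)$ is rational with denominator $e$, and $\nu$ is $e$-class regular. Among the supports of the cheapest $\nu$-packings there is a unique one $\lambda$ with greatest content, and a unique one $\kappa$ with least content. These are partitions, $\lambda$ is $e$-regular, and
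\[
\mule(\lambda)=\kappa'.
\]
Every $e$-regular partition $\lambda$ arises in this way from exactly one $\nu$.
\end{cory}

\begin{proof}
Replacing $x$ with $x\pm\epsilon$ for small $\epsilon$ does not change the set of packings, and adds $\pm\epsilon\ct(S)$ to the cost of a packing with support $S$. The coefficients in the costs stay bounded away from zero, so only finitely many packings can be cheapest near $x$. Hence the cheapest packings at $x-\epsilon$ are those cheapest packings at $x$ whose supports have greatest content, and similarly for $x+\epsilon$ and least content. Now apply Theorems \ref{main1} and \ref{main2}.
\end{proof}

\begin{eg}
Take $x=\frac13$ and $\nu=(4,2^2,1)$. In units of $\frac1{12}$, the $4$-cost, $2$-cost and $1$-cost of $X^iY^j$ are $i+2j$, $4i+2j$ and $4i+8j$. The $4$-colour is $2j-i+4\bbz$, and the $2$-colour is $j+2\bbz$. Here are two packings of cost $30$, with the nodes of $S_r$ labelled $r$.
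\[
\begin{array}[t]{cccccc}
4&2&1&1&1&1\\
3&2\\
3
\end{array}
\qquad\qquad
\begin{array}[t]{ccc}
4&1&1\\
2&1&1\\
2\\
3\\
3
\end{array}
\]
Setting $\pi(1)=8$, $\pi(X)=\pi(Y)=\pi(Y^2)=4$ and $\pi=0$ elsewhere, and taking $u$ as large as \eqref{price} allows, we get a price system of value $50-20$. So both packings are cheapest. Using \eqref{slack} one checks that their supports have the greatest and least possible content. Hence $\operatorname{m}_3(6,2,1)=(3^2,1^3)'=(5,2^2)$, in agreement with the example in \cite[Section 4.2]{fay}.
\end{eg}

\subsection{Rectangular partitions}

We finish with a family for which wall-crossing can be written down at sight. If $\mu=(k^d)$, then the support of a $\mu$-packing is just a choice of $d$ nodes of each $k$-colour. Moreover, $V_e(k^d)$ equals $((ed)^{k/e})$ if $e$ divides $k$, and $(k^d)$ otherwise. So Theorem \ref{bezthm} gives the following.

\begin{cory}
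Suppose $\lambda$ is a rectangular partition and $x\in(0,1)$ is irrational. Then $V_{<x}(\lambda')$ is a rectangular partition $(k^d)$, and $W_{<x}(\lambda)$ consists of the $d$ nodes of least $k$-cost in each $k$-colour.
\end{cory}

For $\lambda=(n)$ we always have $k=1$, so $W_{<x}(\lambda)$ consists of the $n$ nodes $X^iY^j$ for which $xi+(1-x)j$ is least. This is the case treated in \cite{dy,dob1}. For $\lambda=(1^n)$ with $n$ prime we always have $k=n$ and $d=1$, and we obtain a closed formula for the partitions studied in \cite{dob2}.

\begin{eg}
Take $\lambda=(1^{29})$ and $\frac19<x<\frac18$. The $29$-colour of $X^iY^j$ is $4j-3i+29\bbz$, and choosing the cheapest node of each colour gives $W_{<x}(\lambda)=(7^3,4^2)$. This agrees with the computation in \cite{dob2}.
\end{eg}

\begin{thebibliography}{99}

\bibitem{bea} A.~Beauville, Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, \emph{J. Differential Geom.} \textbf{18} (1983), 755--782.

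\bibitem{bb} A.~Bia\l ynicki-Birula, Some theorems on actions of algebraic groups, \emph{Ann. of Math.} \textbf{98} (1973), 480--497.

\bibitem{dl} J.~Denef and F.~Loeser, Motivic integration, quotient singularities and the McKay correspondence, \emph{Compositio Math.} \textbf{131} (2002), 267--290.

\bibitem{dy} P.~Dimakis and G.~Yue, Combinatorial wall-crossing and the Mullineux involution, \emph{J. Algebraic Combin.} \textbf{50} (2019), 49--72.

\bibitem{dob1} G.~Dobrovolska, Some remarks on combinatorial wall-crossing, arXiv:1809.07206.

\bibitem{dob2} G.~Dobrovolska, Combinatorial wall-crossing for the sign representation of prime size, arXiv:2303.03291.

\bibitem{dgs} G.~Dobrovolska, E.~Gorsky and A.~Smirnov, $q$-Mullineux involution from quantum monodromy, arXiv:2612.17214.

\bibitem{es} G.~Ellingsrud and S.~A.~Str\o mme, On the homology of the Hilbert scheme of points in the plane, \emph{Invent. Math.} \textbf{87} (1987), 343--352.

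\bibitem{fay} M.~Fayers, Crystals, regularisation and the Mullineux map, arXiv preprint, May 2021.

\bibitem{fog} J.~Fogarty, Algebraic families on an algebraic surface, \emph{Amer. J. Math.} \textbf{90} (1968), 511--521.

\bibitem{fk} B.~Ford and A.~Kleshchev, A proof of the Mullineux conjecture, \emph{Math. Z.} \textbf{226} (1997), 267--308.

\bibitem{hai} M.~Haiman, $t,q$-Catalan numbers and the Hilbert scheme, \emph{Discrete Math.} \textbf{193} (1998), 201--224.

\bibitem{jk} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison--Wesley, 1981.

\bibitem{kl} D.~Kazhdan and G.~Lusztig, Fixed point varieties on affine flag manifolds, \emph{Israel J. Math.} \textbf{62} (1988), 129--168.

\bibitem{kles} A.~Kleshchev, Branching rules for modular representations of symmetric groups III: some corollaries and a problem of Mullineux, \emph{J. London Math. Soc.} \textbf{54} (1996), 25--38.

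\bibitem{los} I.~Losev, Supports of simple modules in cyclotomic Cherednik categories $\mathcal O$, \emph{Adv. Math.} \textbf{377} (2021).

\bibitem{mb} D.~Millan Berdasco, Generalised regularisation maps on partitions, arXiv:2105.05550.

\bibitem{mull} G.~Mullineux, Bijections of $p$-regular partitions and $p$-modular irreducibles of the symmetric groups, \emph{J. London Math. Soc.} \textbf{20} (1979), 60--66.

\bibitem{nak} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, American Mathematical Society, 1999.

\bibitem{st} S.~Sam and P.~Tingley, Combinatorial realizations of crystals via torus actions on quiver varieties, \emph{J. Algebraic Combin.} \textbf{39} (2014), 271--300.

\bibitem{ss} L.~Shapley and M.~Shubik, The assignment game I: the core, \emph{Internat. J. Game Theory} \textbf{1} (1971), 111--130.

\bibitem{wy} M.~M.~Wood and T.~Yasuda, Mass formulas for local Galois representations and quotient singularities I: a comparison of counting functions, arXiv:1309.2879.

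\end{thebibliography}
\end{document}
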